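\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{birkhoff}{Birkhoff's theorem}
\newtheorem*{kam}{KAM theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}

\title{A short proof that invariant curves can reappear\\
in an analytic standard family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addas-Zanata recently constructed a real-analytic standard family for which
the set of parameters admitting a rotational invariant curve has two distinct
components with nonempty interior. We give a short proof with an explicit
example. The curve that reappears comes from an elliptic M\"obius map. At
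intermediate parameters, all curves are excluded by comparing lengths of arcs.
\end{abstract}

\section{Introduction}

Let $\T=\R/\mathbb Z$. For a real-analytic, $1$-periodic function $g$ of zero
mean, consider the maps
\[
f_{k,g}(x,y)=\bigl(x+y+kg(x),\;y+kg(x)\bigr),\qquad k\in\R,
\]
of the cylinder $\T\times\R$. A \emph{rotational invariant curve} (RIC) is an
invariant essential simple closed curve. Put
\[
A_g=\{k\in\R: f_{k,g}\text{ has a RIC}\}.
\]

\paragraph{Known results.}
When $g$ is a sine, $A_g$ is conjectured to be an interval, in line with
Greene's computations \cite{Greene}. Bullett \cite{Bullett} showed that the
analogous statement fails for a piecewise-linear $g$. Wilbrink
\cite{Wilbrink} observed numerically that curves of a given rotation number
can reappear in analytic families. Addas-Zanata \cite[Theorem~1]{AZ} proved
that there is a real-analytic $\theta$ for which $0$ and $4/3$ lie in the
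interiors of two distinct components of $A_\theta$, both closed intervals.

His proof is the only one we know. It approximates Bullett's example, and it
relies on:
\begin{itemize}
\item Bullett's nonexistence theorem for the piecewise-linear map;
\item three lemmas showing that nonexistence survives $C^0$ perturbations;
\item a quantitative Gibbs estimate, to keep Fourier truncations monotone;
\item an adjustment of the rotation number, followed by the Herman--Yoccoz
global linearization theorem.
\end{itemize}

\paragraph{What is new.}
We prove the full theorem without any of these four ingredients, and with an
explicit $\theta$. Let $\cH$ be the group of increasing homeomorphisms $H$ of
$\R$ with $H(x+1)=H(x)+1$. Define $\varphi\in\cH$ by
$\varphi(t)=\frac1\pi\arctan(20\tan\pi t)$ for $|t|<\frac12$, and set
\begin{equation}\label{eq:def}
\alpha=\sqrt2-1,\qquad
h(x)=\varphi\bigl(\varphi^{-1}(x)+\alpha\bigr),\qquad
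\theta=\tfrac34\bigl(h+h^{-1}-2\,\id\bigr).
\end{equation}

\begin{theorem}
The function $\theta$ is real-analytic, $1$-periodic and of zero mean. The set
$A_\theta$ is compact, contains neighbourhoods of $0$ and $4/3$, and is
disjoint from $[8/9,1]$. Hence $A_\theta$ is not connected: it has two distinct
components $I_0$ and $I_{4/3}$, which are closed intervals containing $0$ and
$4/3$, respectively, in their interiors.
\end{theorem}

We quote two classical results, Birkhoff's graph theorem and the local KAM
theorem. Both are also used in \cite{AZ}. The KAM theorem serves only to make
$0$ and $4/3$ interior points; the disconnectedness of $A_\theta$ does not
depend on it.

The plan of placing a curve at $k=4/3$ by Herman's formula and then applying
KAM theory is taken from \cite{AZ}. M\"obius maps appear in that formula in
the work of Lomel\'{\i} and Meiss on Suris's integrable maps \cite{LM1,LM2}.
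The new steps are the obstruction in Lemma~\ref{lem:gap} and the observation
that it applies to \eqref{eq:def}. The obstruction combines a length count
with a very simple case of the slope criteria of Mather \cite{Mather} and
MacKay--Percival \cite{MP}.

\section{The two quoted results}

\begin{birkhoff}[{\cite[Chapter~I]{Herman}}]
Every RIC of $f_{k,g}$ is the graph of a continuous function $\T\to\R$.
\end{birkhoff}

For $r>0$, let $X_r$ be the space of bounded holomorphic $1$-periodic functions
on the strip $|\operatorname{Im}x|<r$ that are real and of zero mean on $\R$,
with the supremum norm. The quadratic irrational $\alpha$ is Diophantine, so
the following holds.

\begin{kam}[{\cite{LGJV}, \cite[Theorem~2.5]{FHL}}]
Let $G_0\in X_r$. Suppose that a real-analytic $\psi\in\cH$ with $\psi'>0$
satisfies
\begin{equation}\label{eq:kam}
\psi(t+\alpha)+\psi(t-\alpha)-2\psi(t)=G_0(\psi(t)).
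\end{equation}
Then $f_{1,G}$ has a RIC for every $G$ in an open neighbourhood of $G_0$ in
$X_r$.
\end{kam}

To match this with the statement in \cite{FHL}, take $F=f_{1,G}$, which is
exact symplectic because $G$ has zero mean. Take the parametrized circle
$K(t)=(\psi(t),\psi(t)-\psi(t-\alpha))$ and the transversal $N_0=(0,1)$. The
torsion is then $1/(\psi'(t)\psi'(t+\alpha))>0$, and the invariance error is
\[
F(K(t))-K(t+\alpha)=(G-G_0)(\psi(t))\,(1,1).
\]
As $G\to G_0$, this error tends to $0$ on a fixed complex strip, while the
bounds in the other hypotheses stay uniform.

\section{The proof}

The first lemma is due to Herman \cite[Chapter~II]{Herman}.

\begin{lemma}\label{lem:herman}
We have $k\in A_g$ if and only if some $H\in\cH$ satisfies
\begin{equation}\label{eq:H}
H+H^{-1}=2\,\id+kg.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:H} holds, then $f_{k,g}$ sends $(x,\,x-H^{-1}(x))$ to
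$(H(x),\,H(x)-x)$, so the graph of $\id-H^{-1}$ is a RIC.

Conversely, by Birkhoff's theorem a RIC is the graph of a continuous periodic
function $u$. The map $H=\id+u+kg$ lifts the homeomorphism induced on this
graph, so $H\in\cH$. Invariance gives $u\circ H=u+kg=H-\id$, that is,
$u=\id-H^{-1}$. Substituting this in the definition of $H$ gives \eqref{eq:H}.
\end{proof}

We also let $H$ act on $\T$, and write $|I|$ for the length of an arc $I$.
Taking increments in \eqref{eq:H} gives, for every arc $I$,
\begin{equation}\label{eq:length}
|H(I)|+|H^{-1}(I)|=\int_I\bigl(2+kg'(x)\bigr)\,dx.
\end{equation}

\begin{lemma}\label{lem:gap}
If $-\frac32<kg'<-1$ on an arc $J$ of length $\frac45$, then $k\notin A_g$.
\end{lemma}

\begin{proof}
Suppose that $H\in\cH$ solves \eqref{eq:H}. By \eqref{eq:length},
\[
\tfrac12|I|<|H(I)|+|H^{-1}(I)|<|I|
\qquad\text{for every nondegenerate arc }I\subset J.
\]
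By the left inequality with $I=J$, one of $H(J)$ and $H^{-1}(J)$ is longer
than $\frac15$. By symmetry we may assume it is $H(J)$. Since $\T\setminus J$
has length $\frac15$, there is a nondegenerate arc $I\subset J$ with
$H(I)\subset J$. The right inequality, applied to $I$ and then to $H(I)$, gives
\[
|H(I)|<|I|=|H^{-1}(H(I))|<|H(I)|,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:theta}
The map $\varphi$ is real-analytic with $\varphi'>0$. The function $\theta$ is
real-analytic, $1$-periodic and odd, hence of zero mean. Moreover,
\begin{equation}\label{eq:slope}
-\tfrac32<\theta'<-\tfrac98\qquad\text{on }J=[-\tfrac25,\tfrac25].
\end{equation}
\end{lemma}

\begin{proof}
Identify $x\in\T$ with the line spanned by $e(x)=(\cos\pi x,\sin\pi x)$. A real
$2\times2$ matrix $M$ with $\det M>0$ acts on these lines by a real-analytic
circle diffeomorphism. A lift $m$ of it satisfies $Me(x)=\rho(x)\,e(m(x))$ for
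a scalar function $\rho$. Taking the determinant of each side with its own
derivative gives $\det M=\rho^2m'$, that is,
\[
m'(x)=\frac{\det M}{\|Me(x)\|^2}.
\]
Now $\varphi$ is a lift for $\operatorname{diag}(1,20)$, and $t\mapsto
t\pm\alpha$ is a lift for the rotation through $\pm\pi\alpha$. Thus $\varphi$
is real-analytic with $\varphi'>0$, and $h^{\pm1}$ are lifts for the conjugated
rotations
\[
M_\pm=\begin{pmatrix}
\cos\pi\alpha&\mp\frac1{20}\sin\pi\alpha\\[1mm]
\pm20\sin\pi\alpha&\cos\pi\alpha
\end{pmatrix},\qquad \det M_\pm=1.
\]
So $\theta$ is real-analytic and $1$-periodic. Since $\varphi$ is odd, we have
$h(-x)=-h^{-1}(x)$, and $\theta$ is odd.

We have $\sin\pi\alpha>\frac12$, and
$\cos\pi x\ge\cos\frac{2\pi}5=\frac{\sqrt5-1}4>\frac3{10}$ for $x\in J$. For
such $x$, the second coordinate of $M_\pm e(x)$ has absolute value greater
than $20\cdot\frac12\cdot\frac3{10}-1=2$. Hence $0<(h^{\pm1})'<\frac14$ on $J$,
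which gives \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of the Theorem]
The properties of $\theta$ are in Lemma~\ref{lem:theta}.

\smallskip
\emph{Disconnectedness.} Lemma~\ref{lem:herman}, with $H=\id$ and with $H=h$,
shows that $0$ and $4/3$ belong to $A_\theta$. If $\frac89\le k\le1$, then
$-\frac32<k\theta'<-1$ on $J$ by \eqref{eq:slope}, so $k\notin A_\theta$ by
Lemma~\ref{lem:gap}.

\smallskip
\emph{Interior points.} Choose $r$ with $\theta\in X_r$. Equation
\eqref{eq:kam} holds for $(\psi,G_0)=(\id,0)$. It also holds for
$(\psi,G_0)=(\varphi,\frac43\theta)$, by putting $x=\varphi(t)$ in
\eqref{eq:def}. Since $f_{k,\theta}=f_{1,k\theta}$, the KAM theorem shows that
$A_\theta$ contains neighbourhoods of $0$ and $4/3$.

\smallskip
\emph{Compactness.} If $k\in A_\theta$, then $2+k\theta'\ge0$ everywhere, by
\eqref{eq:length}. As $\theta$ is periodic and nonconstant, $\theta'$ takes
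both signs, so $A_\theta$ is bounded. Now let $k_n\in A_\theta$ tend to $k$,
and let $H_n$ be corresponding solutions of \eqref{eq:H}. Adding an integer to
$H_n$ subtracts it from $H_n^{-1}$, so we may assume $H_n(0)\in[0,1]$. By
\eqref{eq:length}, all the $H_n$ and $H_n^{-1}$ have a common Lipschitz
constant. By the Arzel\`a--Ascoli theorem, both sequences converge uniformly
along a subsequence. The limits are mutually inverse elements of $\cH$
satisfying \eqref{eq:H}, so $k\in A_\theta$.

\smallskip
The components of the compact set $A_\theta$ are closed intervals. Those
containing $0$ and $4/3$ are distinct because $1\notin A_\theta$.
\end{proof}

\section{Trigonometric polynomials}

The function in \cite{AZ} is not claimed to be a trigonometric polynomial. The
conditions used above are open, so this refinement follows at once.

\begin{corollary}
The Theorem remains true when $\theta$ is replaced by its $N$-th Fourier
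partial sum $\theta_N$, for every sufficiently large $N$.
\end{corollary}

\begin{proof}
Choose $r$ with $\theta\in X_{2r}$. Then $\theta_N\to\theta$ in $X_r$, and
hence in $C^1(\T)$. For large $N$, therefore, $\theta_N$ satisfies
\eqref{eq:slope} on the compact arc $J$, and $\frac43\theta_N$ lies in the open
neighbourhood of $\frac43\theta$ given by the KAM theorem. Thus $4/3$ is an
interior point of $A_{\theta_N}$. The arguments for the gap $[8/9,1]$, for the
neighbourhood of $0$ and for compactness are unchanged.
\end{proof}

\end{document}
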